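\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Th}{Theorem}
\newtheorem{Lm}{Lemma}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\newtheorem{Rem}{Remark}
\newtheorem*{Nota}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ze}{\zeta}
\newcommand{\La}{\Lambda}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\begin{center}
{\bf\LARGE The exact growth of the Fatou coordinates\\[1.5ex]
of a parabolic germ in the Borel plane}
\end{center}
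\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The formal Fatou coordinate of a parabolic germ has a Borel transform which
extends to the universal cover of $\C\setminus2\pi\I\Z$. We determine its
maximal growth along paths of length $L$, for every germ and every order of
tangency. Unless the germ embeds in a flow, the logarithm of the maximum
modulus is equivalent to an explicit multiple of $L^2$ or of $L\log L$, and
the formal invariant decides which. We also find the best exponential type
that is valid along rays on all the sheets.
\end{abstract}

\section{Resurgence and maximal growth of the formal Fatou coordinate}

We consider a holomorphic germ $F(w)=w+\alpha w^{p+1}+O(w^{p+2})$ with
$\alpha\ne0$ and $p\ge1$. After a polynomial change of coordinate (none is
needed in the simple case $p=1$) we have $F(w)=w+\alpha w^{p+1}+O(w^{2p+1})$.
In the variable $z=-1/(p\alpha w^p)$ the germ then reads
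\[
f(z)=z+1-\rho z^{-1}+O(z^{-1-1/p})\in z+\C\{z^{-1/p}\},\qquad\rho\in\C .
\]
Abel's equation $v\circ f=v+1$ has a unique formal solution of the form
$\tilde v=z+\rho\log z+\sum_{k\ge1}\ph_kz^{-k/p}$. We study the formal Borel
transform
\[
\hat\ph(\ze)=\sum_{k\ge1}\ph_k\frac{\ze^{k/p-1}}{\Gamma(k/p)} .
\]

We take for granted the classical existence theorem for Fatou coordinates
(\cite{Eca75}, \cite{Lor}). For each $j\in\Z$, Abel's equation has a unique
solution $v_j$ which, for every $\delta>0$ and for $R$ large enough, is
univalent in the sector $\{|z|>R,\ |\arg z-j\pi|<\pi-\delta\}$ and has the
asymptotic expansion $\tilde v-\I\pi j\rho$ there. Its inverse $u_j$ is
defined in sectors of the same kind. We view each sector as a subset of $\C$,
so that $v_{j+2p}=v_j$.

For $s=\pm1$ put $e_j=(-1)^j$ and $j^s=j-se_j$. The sectors of indices $j$ and
$j^s$ overlap around the direction $-s\I$. There the lifted horn map
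$h_{j,s}=v_j\circ u_{j^s}$ commutes with $Z\mapsto Z+1$, so it extends to a
half-plane $s\IM Z\ll0$ as
\[
h_{j,s}(Z)=Z-\I\pi se_j\rho+\chi_{j,s}(\ee^{-2\pi\I sZ}),
\qquad\chi_{j,s}(w)\in w\C\{w\}.
\]
The maps $h_{j,s}$ and $h_{j^s,s}$ are mutually inverse, hence $\chi_{j,s}$
and $\chi_{j^s,s}$ vanish to the same order at $0$.

\begin{Def}
The \emph{horn orders} of $f$ are
$q_s=\min_j\ord\chi_{j,s}\in\{1,2,\dots,\infty\}$, $s=\pm1$.
\end{Def}

For $p=1$ one has $q_s=\min\{m\ge1\mid A_{-sm}\ne0\}$, where the $A_m$ are the
\'Ecalle--Voronin invariants as defined in \cite{DS1}. It is classical that
$q_+=q_-=\infty$ if and only if $F$ is the time-one map of a holomorphic
vector field.

\begin{Nota}
We write $\om_n=2\pi\I n$, $\Omega=2\pi\I\Z$, $\sigma=\IM\rho$ and
$[x]^+=\max(x,0)$. When $q_s<\infty$ we set
\begin{gather*}
\kappa_s=\frac1{2\pi q_s}+[s\sigma]^+,\qquad
\lambda_s=\frac1{2\pi q_s}+[-s\sigma]^+,\\
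\Phi_s(L)=\kappa_sL\log L-\lambda_sL\log\log L .
\end{gather*}
\end{Nota}

\begin{Th}\label{main}
The series $\hat\ph$ converges for $0<|\ze|<2\pi$, and its germ at $1$ (with
$\arg1=0$) has an analytic continuation $\cont_\gamma\hat\ph$ along every path
$\gamma$ of $\C\setminus\Omega$ starting at $1$.

Fix $0<\eps\le1$. Let $M(L)$ be the supremum of $|\cont_\gamma\hat\ph|$ at the
endpoint of $\gamma$, over all such paths of length $\le L$ which stay at
distance $\ge\eps$ from $\Omega$. If $q_+=q_-=\infty$, then
$M(L)\le\ee^{O(L)}$. For every other germ, as $L\to\infty$,
\begin{align}
\log M(L)&=\frac{|\RE\rho|}{4\eps}\,L^2+O(L\log L)
&&\text{if }\RE\rho\ne0,\label{quad}\\
\log M(L)&=\max_{s:\ q_s<\infty}\Phi_s(L)+O(L)
&&\text{if }\RE\rho=0.\label{loglin}
\end{align}
\end{Th}

\noindent
The analytic continuation is known (see Remark~\ref{history}). For $p=1$,
Dudko and Sauzin \cite[Theorem~1]{DS1} prove it together with exponential
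bounds along non-vertical rays, whose constants depend on the sheet and on the
direction. Theorem~\ref{main} controls all the sheets at once and is sharp for
each individual germ; the bound along rays is made optimal in
Section~\ref{rays}. For instance, $F(w)=w+w^2$ has $\rho=-1$ and does not
embed in a flow, so $\log M(L)\sim L^2/4\eps$. If $\rho=0$ and
$q=\min(q_+,q_-)<\infty$, then
$\log M(L)=\frac L{2\pi q}\log\frac L{\log L}+O(L)$.

To prove the theorem we write every branch of $\hat\ph$ as a finite
combination of Hankel integrals, with coefficients read from the horn maps,
and we estimate both ingredients from above and from below. Unless otherwise
stated, $C,c,C_1,\dots$ and the implied constants are positive and depend only
on $f$ and $\eps$.

\medskip

In its sector, $u_j(Z)=Z-\rho\log(e_jZ)+o(1)$. The relations
$u_j=u_{j^s}\circ h_{j^s,s}$, in which $h_{j^s,s}(Z)-Z$ is bounded, extend
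$u_j$ to $D_j=\{|\IM Z|>R\}\cup\{e_j\RE Z>R\}$ for some $R>1$, with
\begin{equation}\label{u}
\big|u_j(Z)-Z+\rho\log|Z|\big|\le C\qquad\text{for }Z\in D_j .
\end{equation}
For $\La>R$, let $\Gamma_j$ be the positively oriented boundary of the
half-strip $\{|\IM Z|<\La,\ e_j\RE Z<\La\}$. For $n\in\Z$ the integral
\begin{equation}\label{E}
E_{j,n}(\ze)=\frac1{2\pi\I}\int_{\Gamma_j}\ee^{\ze u_j(Z)-\om_nZ}\,\dd Z
\end{equation}
is holomorphic in the half-plane $\Pi_j=\{e_j\RE\ze>0\}$ and independent of
$\La$. We define numbers $S^{j,s}_{n,K}$ by the Fourier expansion
\begin{equation}\label{S}
\ee^{-\om_nh_{j,s}(Z)}h_{j,s}'(Z)=\sum_{K\ge0}S^{j,s}_{n,K}\,\ee^{-\om_{n+sK}Z}.
\end{equation}
In terms of $\chi=\chi_{j,s}$, this means
\begin{equation}\label{a}
S^{j,s}_{n,K}=\ee^{-2\pi^2se_jn\rho}\,a^{j,s}_{n,K},\qquad
\sum_{K\ge0}a^{j,s}_{n,K}w^K=\ee^{-\om_n\chi(w)}\big(1-\om_sw\chi'(w)\big).
\end{equation}
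Thus $a^{j,s}_{n,0}=1$, and $a^{j,s}_{n,K}=0$ for all $K\ge1$ if $q_s=\infty$.

\begin{Lm}\label{coef}
Suppose $q=q_s<\infty$.
\begin{itemize}
\item[(a)] For all $j,n$ and $K\ge1$,
$|a^{j,s}_{n,K}|\le C^K(1+|n|/K)^{K/q}$.
\item[(b)] If $\ord\chi_{j,s}=q$, then $|a^{j,s}_{sm,q}|\ge c$ for all
$m\ge0$. Moreover, there are $\delta,N_0>0$ such that, for all integers
$N_0\le N\le m$, some $K\in[\delta N,N]$ satisfies
$|a^{j,s}_{sm,K}|\ge(cm/N)^{K/q}$.
\end{itemize}
\end{Lm}

\begin{proof}
Let $\mathfrak m(t)$ be the maximum modulus of the generating function in
\eqref{a} on $|w|=t$. For $t\le t_0$, with $t_0$ small, we have
$\mathfrak m(t)\le2\ee^{C|n|t^q}$. Cauchy's inequality with
$t=t_0(1+|n|/K)^{-1/q}$ gives (a).

For (b), write $\chi=\chi_qw^q+\cdots$, $A=2\pi|\chi_q|>0$, $n=sm$ and
$a_K=a^{j,s}_{sm,K}$. The first claim follows from $a_q=-\om_{s(m+q)}\chi_q$.
After reducing $t_0$,
\[
\tfrac12\ee^{Amt^q/2}\le\mathfrak m(t)\le2\ee^{2Amt^q}\qquad\text{for }t\le t_0 .
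\]
Fix $\beta>0$ with $2^q\beta\le At_0^q$ and $2^{q+1}\beta\le\log2$. Define
$\delta$ by $8^\delta=\ee^{\beta/8}$ and $t$ by $Amt^q=\beta N$, so that
$2t\le t_0$. Cauchy's inequalities at the radii $2t$ and $t/8$ give
\[
\sum_{K>N}|a_K|t^K\le2,\qquad\sum_{K<\delta N}|a_K|t^K\le3\ee^{3\beta N/8},
\]
whereas the full sum is at least $\frac12\ee^{\beta N/2}$. Hence, if $N$ is
large, $|a_K|t^K\ge1$ for some $K\in[\delta N,N]$.
\end{proof}

By (a), $|S^{j,s}_{n,K}|\le\ee^{C(|n|+K)}$. We can therefore fix $\La_0>2R$
such that, for $s\IM Z\le-\La_0$, we have $|h_{j,s}(Z)-Z|\le\La_0/2$,
$u_j\circ h_{j,s}=u_{j^s}$ and
\begin{equation}\label{tail}
\sum_{K\ge K_0}\big|S^{j,s}_{n,K}\ee^{-\om_{n+sK}Z}\big|
\le2\ee^{C(|n|+K_0)}\big|\ee^{-\om_{n+sK_0}Z}\big|\qquad\text{for all }K_0\ge0 .
\end{equation}
From now on $\La\ge\La_0$. Let $\Sigma_k=\{2\pi k<\IM\ze<2\pi(k+1)\}$.

\begin{Lm}\label{cross}
Let $j,n,k\in\Z$, and let $s$ be the sign of $k+\frac12-n$. Then $E_{j,n}$
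extends holomorphically to $\Pi_j\cup\Sigma_k$. On $\Sigma_k\cap\Pi_{j^s}$ the
extension equals
\[
\sum_{0\le K<|k+\frac12-n|}S^{j,s}_{n,K}\,E_{j^s,\,n+sK}.
\]
\end{Lm}

\begin{proof}
Here and in the next three proofs we describe the contours for $j$ even and
$s=1$; in the other cases they are reflected in the coordinate axes. Put
$h=h_{j,1}$, $S_K=S^{j,1}_{n,K}$, $Z_0=-\I\La$ and
\begin{gather*}
I=\int_{h(Z_0)}^{+\I\infty}\ee^{\ze u_j(Z)-\om_nZ}\,\dd Z,\qquad
J_m=\int_{Z_0}^{+\I\infty}\ee^{\ze u_{j-1}(Z)-\om_mZ}\,\dd Z,\\
Q_k=\int_{Z_0}^{-\I\infty}\ee^{\ze u_{j-1}(Z)}
\sum_{K>k-n}S_K\ee^{-\om_{n+K}Z}\,\dd Z .
\end{gather*}
The contour of $Q_k$ is vertical. That of $J_m$ follows the left half of the
boundary of the square $[-\La,\La]^2$ up to $\I\La$, and then the imaginary
axis. That of $I$ goes straight to $Z_0$, follows the right half of this
boundary, and then the imaginary axis.

By \eqref{u} and \eqref{tail}, up to factors of polynomial growth in $Z$, the
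three integrands are bounded by $|\ee^{(\ze-\om_n)Z}|$, $|\ee^{(\ze-\om_m)Z}|$
and $|\ee^{(\ze-\om_{k+1})Z}|$. Therefore
\begin{equation}\label{strip}
I-\sum_{0\le K\le k-n}S_KJ_{n+K}-Q_k
\end{equation}
is holomorphic in $\Sigma_k$. By Cauchy's theorem we may turn all the vertical
half-lines into horizontal ones, pointing left if $\RE\ze>0$ and right if
$\RE\ze<0$. Let $\ell$ be the half-line so obtained for $Q_k$. By \eqref{S}
and $u_j\circ h=u_{j-1}$, the function \eqref{strip} equals
\[
\Big(I-\int_{h(\ell)}\ee^{\ze u_j-\om_nZ}\dd Z\Big)
-\sum_{0\le K\le k-n}S_K
\Big(J_{n+K}-\int_\ell\ee^{\ze u_{j-1}-\om_{n+K}Z}\dd Z\Big).
\]
If $\RE\ze>0$, the first bracket is $2\pi\I E_{j,n}$. The others vanish, since
their contours bound a half-strip of $D_{j-1}$ in which the integrand decays.
If $\RE\ze<0$, the first bracket vanishes for the same reason and the others
are $-2\pi\I E_{j-1,n+K}$.
\end{proof}

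\begin{Lm}\label{ident}
The series $\hat\ph$ converges for $0<|\ze|<2\pi$, and
$E_{0,0}=\rho-\ze\hat\ph$.
\end{Lm}

\begin{proof}
By Lemma~\ref{cross} with $n=0$ and $k\in\{0,-1\}$, the $E_{j,0}$ are the
successive branches of one function in the punctured disc $0<|\ze|<2\pi$.
Since $E_{j+2p,0}=E_{j,0}$, this function is a Laurent series in $\ze^{1/p}$.
It is $O(|\ze|^{-2})$ at $0$: use \eqref{E} where $|\RE\ze|\ge|\IM\ze|$ and
\eqref{strip} elsewhere. The Laurent series is therefore the asymptotic
expansion of $E_{0,0}(\ze)$ as $\ze\to0^+$. For $\ze>0$ we have
$E_{0,0}(\ze)=\frac1{2\pi\I}\int\ee^{\ze z}v_0'(z)\,\dd z$ along a Hankel
contour lying in the sector of $v_0$. By Hankel's formula for $1/\Gamma$ and
Watson's lemma for loop integrals, the expansion is the termwise Borel
transform of $\tilde v'-1$, which is $\rho-\ze\hat\ph$.
\end{proof}

Let now $\gamma$ be a path of $\C\setminus\Omega$ from $1$ to a point
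$\ze\notin\I\R$. Cut it into finitely many arcs with endpoints off $\I\R$, each
contained in $\Pi_0$, in $\Pi_1$ or in a strip $\Sigma_k$. On each arc which
changes half-plane mark a point of $\I\R$. As long as two successive marks lie
in the same strip, delete both. There remain points $\I y_1,\dots,\I y_r$, met
by $\gamma$ in this order, and $\gamma$ is homotopic to a path which crosses
$\I\R$ exactly at these points.

Call \emph{chain} a sequence of integers $0=n_0,n_1,\dots,n_r$ such that
$2\pi n_l$ lies between $2\pi n_{l-1}$ (included) and $y_l$. For a chain, let
$s_l$ be the common sign of $y_l-2\pi n_{l-1}$ and $y_l-2\pi n_l$, and put
$K_l=|n_l-n_{l-1}|$, $j_0=0$, $j_l=(j_{l-1})^{s_l}$. Lemma~\ref{cross} shows
that $E_{0,0}$ can be continued along $\gamma$, with
\begin{equation}\label{chain}
\cont_\gamma E_{0,0}(\ze)=\sum_{\text{chains}}
\Big(\prod_{l=1}^rS^{j_{l-1},s_l}_{n_{l-1},K_l}\Big)E_{j_r,n_r}(\ze).
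\end{equation}
Together with Lemma~\ref{ident}, this proves the first assertion of
Theorem~\ref{main}. The next two lemmas estimate the last factor in
\eqref{chain}.

\begin{Lm}\label{upE}
Let $\ze=\xi+\I\eta\in\Pi_j$ with $\dist(\ze,\Omega)\ge\eps$, and put
$B=1+|\ze|+|n|$ and $d=|\ze-\om_n|$. Then $\log|E_{j,n}(\ze)|$ is at most
\begin{itemize}
\item[(a)] $CB+[\sigma\eta]^+\log^+\frac{|\eta|}{1+|\xi|}$ in all cases;
\item[(b)] $C(B+\La d)+\sigma\eta\log\La$ for every $\La\ge\La_0$, if
$\sigma\eta\le0$;
\item[(c)] $CB$, if $q_s=\infty$ and $sn\le0\le s\eta$.
\end{itemize}
\end{Lm}

\begin{proof}
By \eqref{u}, for all $j$ and $m$,
\[
|\ee^{\ze u_j(Z)-\om_mZ}|\le
\ee^{C|\ze|}\,|Z|^{\sigma\eta+|\rho\xi|}\,|\ee^{(\ze-\om_m)Z}| .
\]
If $|\xi|\ge\eps/2$ we use \eqref{E}, noting that
$\RE((\ze-\om_n)Z)\le4\La d-|\xi||Z|$ on $\Gamma_j$. If $|\xi|<\eps/2$, then
$\ze$ lies in a strip $\Sigma_k$, at distance $\ge\eps/2$ from its boundary,
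and we use \eqref{strip} and \eqref{tail}. There are $O(B)$ terms, with
coefficients at most $\ee^{CB}$. For each relevant index $m\in[n,k+1]$ we have
$|\ze-\om_m|\le Cd$, and $\RE((\ze-\om_m)Z)\le C\La d-\eps|Z|/2$ on the
corresponding contour.

In both cases $|Z|\ge\La/2$ on the contours, and half of the exponential decay
suffices to absorb $|Z|^{|\rho\xi|}$ and to integrate, at the cost of a factor
$\ee^{CB}$. Hence
\[
|E_{j,n}(\ze)|\le\ee^{C(B+\La d)}
\sup_{t\ge\La/2}t^{\sigma\eta}\,\ee^{-c(1+|\xi|)t}.
\]
The supremum is at most $(\La/2)^{\sigma\eta}$ if $\sigma\eta\le0$, and at most
$\big(\frac{\sigma\eta}{c(1+|\xi|)}\big)^{\sigma\eta}$ otherwise. This gives
(b), and also (a) on taking $\La=\La_0$.

In (c) we may assume $s=1$ and, by (a), $\eta>|\xi|$, so that $\eta\ge\eps/2$.
Now \eqref{strip} reduces to $I-S_0J_n$, which represents $2\pi\I E_{j,n}$ for
all $\eta>2\pi n$. Take $\La=\La_0$. On the vertical half-line the integrands
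are at most
$\ee^{C|\ze|}|Z|^{2|\rho|\eta}\ee^{-\eta|Z|}\le\ee^{CB}\ee^{-\eta|Z|/2}$, and
the bounded parts of the contours contribute at most $\ee^{CB}$.
\end{proof}

\begin{Lm}\label{lowE}
Suppose $\ord\chi_{j,s}=q_s=q<\infty$. Let $m$ be a large integer and
$n=s(m+q)$. Let $\cH$ be the curve formed by the points at distance $1$ from
the half-line $\om_n-e_j\R^+$, and $\cH(T)$ its part where $|\RE\ze|\le T$.
Continue $E_{j,sm}$ along $\cH$ from the point $\om_n+e_j$. Then the maximum
of $\log|E_{j,sm}|$ on $\cH(T)$ is at least
\begin{itemize}
\item[(a)] $2\pi s\sigma m\log m-Cm$ for $T=C\log m$;
\item[(b)] $2\pi s\sigma m\log\log m-Cm$ for $T=Cm/\log m$, if $s\sigma<0$.
\end{itemize}
\end{Lm}

\begin{proof}
Apply \eqref{strip} to $E_{j,m}$, with $\La=\La_0$, for $k=n-1$ and $k=n$.
Both formulas read
\[
2\pi\I E_{j,m}=G-S^{j,1}_{m,q}\,J,\qquad
J(\ze)=\int_{Z_0-\R^+}\ee^{\ze u_{j-1}(Z)-\om_nZ}\,\dd Z .
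\]
Here $J$ is continued from $\RE\ze>0$ to $\C\setminus(\om_n-\R^+)$ by turning
the contour, and $G=I-\sum_{K<q}S^{j,1}_{m,K}J_{m+K}-Q_n$ is holomorphic in
the whole strip $|\IM(\ze-\om_n)|<2\pi$. Making the contours of $G$
horizontal, we see that $G=O_m(\ee^{C|\ze|})$ on and inside $\cH$.

Let $v=v_{j-1}$ and $g(z)=\ee^{-\om_n(v(z)-z)}v'(z)$. This function has
polynomial growth in a half-plane $\RE z\le-X_0$, with $X_0$ independent of
$m$. Up to an entire function whose exponential type is bounded independently
of $m$, and which we include in $G$,
\[
J(\ze)=\int_{-X_0}^{-\infty}\ee^{(\ze-\om_n)z}g(z)\,\dd z .
\]
For $X$ larger than a constant $X_1$, the integral of $G\,\ee^{X\ze}$ over
$\cH$ vanishes, and that of $J\,\ee^{X(\ze-\om_n)}$ is $\pm2\pi\I\,g(-X)$ by
Laplace inversion.\footnote{Open $\cH$ into the half-lines
$\om_n+1+\ee^{\pm3\pi\I/4}\R^+$, and represent $J$ on them by integrals along
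$-X_0+\ee^{\pm2\pi\I/3}\R^+$. Fubini's theorem then yields the Cauchy integral
of $g(z)\ee^{z+X}$ at $z=-X$.}
Since $v(-X)=-X+\rho\log X+O(1)$, Lemma~\ref{coef}(b) gives
\begin{equation}\label{inv}
\Big|\int_\cH E_{j,m}(\ze)\,\ee^{X\ze}\,\dd\ze\Big|
=\big|S^{j,1}_{m,q}\,g(-X)\big|\ge\ee^{-Cm}X^{2\pi\sigma m}
\qquad(X_1\le X\le m).
\end{equation}

Consider the points of $\cH$ with $\RE\ze=-t\le-1$. By Lemma~\ref{cross} and
Lemma~\ref{upE}(a), $|E_{j,m}|\le\ee^{C_1(m\log m+t)}$ there. For (a) we take
$X=m$. If $\sigma<0$, Lemma~\ref{upE}(b) with $\La=\log m$ gives instead
$|E_{j,m}|\le\ee^{C_1(m+t\log m)}(\log m)^{2\pi\sigma m}$, and for (b) we take
$X=2C_1\log m$. In both cases, for the stated $T$ with $C$ large, the
contribution of $\cH\setminus\cH(T)$ is less than half the right-hand side of
\eqref{inv}. The lemma follows, because $\cH(T)$ has length $O(m)$ and
$|\ee^{X\ze}|\le\ee^m$ on it.
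\end{proof}

The last lemma says how much length a chain requires. We put
$V_s=\sum_{l:\,s_l=s}K_l$ and $V=V_++V_-$, so that $n_r=V_+-V_-$ and
$|n_l|\le V$. By \eqref{a}, the coefficient of a chain in \eqref{chain} is
\begin{equation}\label{W}
\ee^{2\pi^2\rho W}\prod_{l=1}^ra^{j_{l-1},s_l}_{n_{l-1},K_l},
\qquad W=\sum_{l=1}^r(-1)^ls_ln_{l-1}.
\end{equation}

\begin{Lm}\label{geom}
Suppose that $\gamma$ has length $\le L-2$ and stays at distance $\ge\eps$
from $\Omega$. For every chain, the number $x=L-2\pi V$ lies in $[1,L]$, and
\[
cr+|\ze-\om_{n_r}|\le x,\qquad2\pi^2|W|\le\frac{L^2}{4\eps}+CL .
\]
\end{Lm}

\begin{proof}
The case $r=0$ is clear. Otherwise put $y_0=0$ and $d_l=|y_l-2\pi n_l|$. Then
$2\pi K_l+d_l=|y_l-2\pi n_{l-1}|\le d_{l-1}+|y_l-y_{l-1}|$, hence
$2\pi V+d_r\le\sum_l|y_l-y_{l-1}|$. On its way from $\I y_l$ to $\I y_{l+1}$,
the path meets the side of the strip of $\I y_l$ which separates these two
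points, and does so at distance $\ge\eps$ from $\I\R$. This arc therefore has
length at least $|y_{l+1}-y_l|+c$, where $c=\sqrt{4\pi^2+\eps^2}-2\pi<1$. The
first arc has length at least $|y_1|$, and the last one at least
$|\ze-\om_{n_r}|-d_r$. Thus $2\pi V+c(r-1)+|\ze-\om_{n_r}|\le L-2$, which
proves the claims on $x$.

Let $\cI=\{1\le l<r\mid s_l\ne s_{l+1}\}$ and $\delta_l=(-1)^ls_l$. The
identity
\[
2W=\sum_{l=1}^{r-1}(\delta_l+\delta_{l+1})n_l+\delta_rn_r
-\sum_{l=1}^r\delta_l(n_l-n_{l-1})
\]
gives $|W|\le\sum_{l\in\cI}|n_l|+V$. For $l\in\cI$, the numbers $y_l$ and
$y_{l+1}$ lie on opposite sides of $2\pi n_l$. So between these two marks
$\gamma$ passes through a point $P_l$ with $\IM P_l=2\pi n_l$.

Let $l<l'$ be consecutive in $\cI$. Then $s_{l+1}=\dots=s_{l'}$, so
$2\pi n_{l'}$ lies between $2\pi n_l$ and $y_{l'}$. Starting from $P_l$, the
path must first reach the horizontal line through $\om_{n_{l'}}$. It then
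makes at least a quarter turn around $\om_{n_{l'}}$ to reach $\I y_{l'}$, and
another one to reach $P_{l'}$. This takes a length at least
$2\pi|n_{l'}-n_l|+\pi\eps$. Adding the arc from $1$ to the first $P_l$, we get
\[
2\pi\max_{l\in\cI}|n_l|+\pi\eps\,\#\cI\le L+2
\]
when $\cI$ is not empty. The product of the two summands is at most
$(L+2)^2/4$, so $2\pi^2\sum_{l\in\cI}|n_l|\le(L+2)^2/4\eps$.
\end{proof}

We can now prove the estimates of Theorem~\ref{main}. By Lemma~\ref{ident},
and since $\eps\le|\ze|\le L+1$ on the paths considered, we may replace
$\hat\ph$ by $E_{0,0}$ in the definition of $M(L)$.

\medskip\noindent
\emph{Upper bounds.} By continuity it is enough to treat endpoints
$\ze=\xi+\I\eta\notin\I\R$, and we may take $\gamma$ as in Lemma~\ref{geom}.
A chain is determined by $K_1,\dots,K_r$, and $r+V=O(L)$. So there are at most
$\ee^{O(L)}$ chains, and it suffices to bound each non-zero term of
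\eqref{chain}. For such a term $V_s=0$ whenever $q_s=\infty$. In particular,
if $q_+=q_-=\infty$ all the $n_l$ vanish, and Lemma~\ref{upE}(c) gives
$M(L)\le\ee^{O(L)}$.

In the other cases, the concavity of the logarithm gives
\[
\sum_{l:\,s_l=s,\ K_l\ge1}K_l\log\Big(1+\frac L{K_l}\Big)
\le V_s\log\Big(1+\frac{rL}{V_s}\Big)\le V_s\log x+O(L).
\]
Here we used $r=O(x)$ and the inequality $t\log(L/t)\le L$, which will serve
again. By Lemma~\ref{coef}(a),
\begin{equation}\label{proda}
\sum_l\log\big|a^{j_{l-1},s_l}_{n_{l-1},K_l}\big|
\le\sum_{s:\ q_s<\infty}\frac{V_s}{q_s}\log x+O(L).
\end{equation}
Combining this with \eqref{W}, Lemma~\ref{geom} and Lemma~\ref{upE}(a), we
obtain the upper bound in \eqref{quad}.

Now let $\RE\rho=0$, so that $|\ee^{2\pi^2\rho W}|=1$. We suppose
$\sigma\ge0$; otherwise the two signs exchange their roles. Put $\mu=\sigma$
if $q_+<\infty$ and $\mu=0$ if $q_+=\infty$. We claim that
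\begin{equation}\label{last}
\log|E_{j_r,n_r}(\ze)|\le
2\pi\sigma V_+\log L-2\pi\sigma V_-\log\frac Lx+\mu x\log L+O(L).
\end{equation}
Indeed $\eta\le2\pi(V_+-V_-)+x$ by Lemma~\ref{geom}. If $\eta\le0$, apply
Lemma~\ref{upE}(b) with $\La=\La_0L/x$. If $\eta>0$ and $q_+<\infty$, apply
Lemma~\ref{upE}(a). If $\eta>0$ and $q_+=\infty$, then $V_+=0$ and
$2\pi V_-\le x$, so $V_-\log(L/x)=O(L)$ and Lemma~\ref{upE}(c) applies.

The right-hand sides of \eqref{proda} and \eqref{last} add up to
\[
\sum_{s:\ q_s<\infty}2\pi V_s\Big(\kappa_s\log L-\lambda_s\log\frac Lx\Big)
+\mu x\log L+O(L).
\]
Since $2\pi(V_++V_-)=L-x$, there is an $s$ with $q_s<\infty$ for which this is
at most
\begin{equation}\label{opt}
\kappa_sL\log L-(\kappa_s-\mu)x\log L-\lambda_sL\log\frac Lx+O(L).
\end{equation}
If $\kappa_s>\mu$, write $x=tL/\log L$. Then \eqref{opt} equals
$\Phi_s(L)+L\big(\lambda_s\log t-(\kappa_s-\mu)t\big)+O(L)$, and the bracket is
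bounded above. If $\kappa_s\le\mu$, then $q_+<\infty$ and \eqref{opt} is at
most $\mu L\log L+O(L)\le\Phi_+(L)+O(L)$, because $\kappa_+>\mu$. This is the
upper bound in \eqref{loglin}.

\medskip\noindent
\emph{Lower bounds.} Fix any $s$ with $q=q_s<\infty$, and an even $j$ with
$\ord\chi_{j,s}=q$. A fixed number of turns along the unit circle transforms
$E_{0,0}$ into $E_{j,0}$. Given integers $0=m_0<m_1<\dots<m_r=m$, we then pass
through the points $\om_{sm_l}+(-1)^l$. From one of them to the next we move
vertically to the height of $\om_{sm_l}$, and then follow either half of the
unit circle around $\om_{sm_l}$. This defines $2^r$ paths of length
$2\pi m+\pi r+O(1)$.

By Lemma~\ref{cross}, the two choices at step $l$ give continuations of
$E_{j_{l-1},sm_{l-1}}$ which differ by the single term
$S^{j_{l-1},s}_{sm_{l-1},K_l}E_{j_l,sm_l}$. Here $K_l=m_l-m_{l-1}$, and $j_l$
is alternately $j$ and $j^s$. Hence a signed sum of the $2^r$ branches of
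$E_{0,0}$ equals
\begin{equation}\label{signed}
\ee^{2\pi^2\rho W}\,\mathcal A\,E_{j_r,sm},\qquad
\mathcal A=\prod_{l=1}^ra^{j_{l-1},s}_{sm_{l-1},K_l},
\end{equation}
where $|W|=|\sum_l(-1)^lm_{l-1}|\le m$. If all the paths are prolonged in the
same way, one of the branches is at least $2^{-r}$ times the continuation of
\eqref{signed} in modulus. Note that $r\le m$.

Suppose $\RE\rho=0$ and let $N=\lceil\log L\rceil$. Take steps $K_l=q$ until
$m_l\ge N$. Then take the steps provided by Lemma~\ref{coef}(b) with this $N$,
until $m_l\ge L/2\pi$. We obtain $m=L/2\pi+O(\log L)$ and $r=O(L/\log L)$.
Since $m_l\le2m_{l-1}$ in the second phase,
\[
\log|\mathcal A|\ge\frac1q\int_N^m\log\frac{ct}{2N}\,\dd t-O(N)
=\frac L{2\pi q}(\log L-\log\log L)-O(L).
\]
Prolong the paths vertically to $\om_{s(m+q)}+(-1)^r$ and then along $\cH(T)$.
Apply Lemma~\ref{lowE}(a) if $s\sigma\ge0$ and Lemma~\ref{lowE}(b) if
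$s\sigma<0$. The result is $\log M(L+CL/\log L)\ge\Phi_s(L)-O(L)$. Changing
$L$ by $O(L/\log L)$ changes $\Phi_s(L)$ by $O(L)$, so the lower bound in
\eqref{loglin} follows.

Suppose $\RE\rho\ne0$ and let $m_*=\lfloor L/4\pi\rfloor$. Take steps $K_l=q$
until $m_l\ge N_0$. Then take the steps provided by Lemma~\ref{coef}(b) with
$N=\min(m_l,m_*-m_l)$, until $m_*-m_l<N_0$. Each of these steps multiplies
$m_l$ by at least $1+\delta$, or $m_*-m_l$ by at most $1-\delta$. Thus
$r=O(\log L)$, $m=L/4\pi+O(1)$ and $\log|\mathcal A|\ge-O(L)$.

Next move radially to the circle $|\ze-\om_{sm}|=\eps$, go around it $\nu$
times and return, where $\nu=L/(4\pi\eps)+O(1)$ is a multiple of $p$. By
Lemma~\ref{cross}, in which only $K=0$ occurs, this multiplies $E_{j_r,sm}$ by
$\ee^{\pm4\pi^2\rho m\nu}$, the sign depending on the orientation. For one
orientation the logarithm of the modulus of this factor is
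$|\RE\rho|L^2/4\eps+O(L)$. We finish with Lemma~\ref{lowE}(a) as before. The
total length is $L+O(\log L)$, which gives the lower bound in \eqref{quad} and
ends the proof of Theorem~\ref{main}.

\begin{Rem}\label{history}
The resurgence of $\hat\ph$ is due to \'Ecalle \cite{Eca81}; see also
\cite{BE}. The proof given in \cite{DS1} for $p=1$ and any $\rho$ iterates a
Volterra operator. Bounds in terms of $\eps$ and $L$ appear in \cite{DS2},
with unspecified constants, and in \cite{Sau} for convolution products.
\'Ecalle and Menous observed that resurgent functions of this kind generally
grow faster than exponentially, typically like $\ee^{c|\ze|\log|\ze|}$, along
paths which cross the singular line often. This is the motivation for their
well-behaved averages (\cite{EM}, \cite{Men}). To our knowledge, the estimates
\eqref{quad} and \eqref{loglin} are new for every $p$ and every $\rho$.
\end{Rem}

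\begin{Rem}
Lemma~\ref{cross} is an integrated form of \'Ecalle's bridge equation
(\cite{Eca81}, \cite{DS2}), and the signed sum \eqref{signed} amounts to a
composition of his lateral alien operators. For linear differential systems,
the analogous relation between Stokes matrices and the monodromy of Laplace
transforms is classical \cite{BJL}. Borel integrals of Fatou coordinates along
half-lines are also used in \cite{KMRR}.
\end{Rem}

\begin{Rem}
If $\IM\gamma$ is monotone, then $\cI$ is empty and $W=O(L)$. Along such paths
the upper bound in \eqref{loglin} therefore holds for every $\rho$; the
quadratic growth comes from winding. We have not determined the term of order
$L\log L$ in \eqref{quad}.
\end{Rem}

\section{Exponential type and the domains of the Fatou coordinates}\label{rays}

Let $\theta\in\R$ with $\cos\theta\ne0$, and let $j$ satisfy
$e_j\cos\theta>0$. For large $b$, the Fatou coordinate $v_j$ is holomorphic in
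the half-plane $\{\RE(z\ee^{\I\theta})>b\}$. Let $\tau_j(\theta)$ be the
infimum of the $b\ge0$ for which $v_j$ extends holomorphically to this
half-plane, and let $\tau(\theta)$ be the maximum of $\tau_j(\theta)$ over
these $j$.

\begin{Th}\label{type}
Let $\Theta\subset\R$ be a compact set on which $\cos\theta\ne0$, and let
$R_0>\sup_\Theta\tau$. For every path $\gamma$ of $\C\setminus\Omega$ from $1$
to a point $\ze_*\in\I\R$, there is $C_\gamma>0$ such that
\begin{equation}\label{ray}
|\cont_\gamma\hat\ph(\ze_*+t\ee^{\I\theta})|\le C_\gamma\,\ee^{R_0t}
\qquad\text{for all $t\ge0$ and $\theta\in\Theta$.}
\end{equation}
If $0\le R_0<\sup_\Theta\tau$, this fails for some $\gamma$.

Moreover, there is $R_1=R_1(f,\eps)$ such that every branch of $\hat\ph$ on
$\Pi_0$ or $\Pi_1$ satisfies
\begin{equation}\label{half}
|\cont_\gamma\hat\ph(\ze)|\le C_\gamma
\exp\Big(R_1|\ze|+[\sigma\IM\ze]^+\log^+\frac{|\IM\ze|}{1+|\RE\ze|}\Big)
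\end{equation}
whenever $\dist(\ze,\Omega)\ge\eps$. Only $C_\gamma$ depends on the branch.
\end{Th}

\noindent
Thus the exponent $R_0$ of \cite[Theorem~1]{DS1} can be chosen independently
of the sheet, and its infimum is $\sup_\Theta\tau$. If $\rho$ is real, a
single exponent serves for all sheets and all directions, the vertical ones
included.

\begin{proof}
By Lemma~\ref{ident} and \eqref{chain}, every branch of $\rho-\ze\hat\ph$ on a
half-plane is a finite linear combination of functions $E_{j,n}$. So
\eqref{half} follows from Lemma~\ref{upE}(a).

For \eqref{ray}, fix $\theta\in\Theta$ and $b\in(\tau(\theta),R_0)$. When
$\arg(\ze-\om_n)$ is close to $\theta$, we can write
\[
E_{j,n}(\ze)=\frac1{2\pi\I}\int_\Gamma\ee^{\ze z-\om_nv_j(z)}\,v_j'(z)\,\dd z .
\]
Here $\Gamma$ is a long segment of the line $\RE(z\ee^{\I\theta})=b$,
prolonged by two half-lines which lie in the sector of $v_j$ and are slightly
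bent so that $\RE(z\ee^{\I\theta})\to-\infty$. There is $\delta>0$ such that
$\RE(z\ee^{\I\theta'})\le R_0-\delta|z|$ on $\Gamma$ for all $\theta'$ close to
$\theta$. The factor $\ee^{\ze_*z-\om_nv_j}v_j'$ grows at most exponentially.
Hence $E_{j,n}(\ze_*+t\ee^{\I\theta'})=O_{n,\ze_*}(\ee^{R_0t})$ as
$t\to\infty$, uniformly in these $\theta'$, and \eqref{ray} follows by
compactness.

Conversely, suppose $0\le R_0<\tau_j(\theta)$ with $\theta\in\Theta$. Let
$\gamma$ follow the unit circle until $E_{0,0}$ has become $E_{j,0}$, and end
at $\ze_*=\I$. Since $v_j'-1=O(1/z)$, Fubini's theorem and Cauchy's formula
give
\[
v_j'(z)=1+\int_0^{\ee^{\I\theta}\infty}E_{j,0}(\ze)\,\ee^{-z\ze}\,\dd\ze
\]
for $\RE(z\ee^{\I\theta})$ large. The contour may be replaced by $[0,\I]$
followed by $\I+\ee^{\I\theta}\R^+$. If \eqref{ray} held, this integral would
extend $v_j'$, and hence $v_j$, to $\{\RE(z\ee^{\I\theta})>R_0\}$. This
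contradicts the definition of $\tau_j(\theta)$.
\end{proof}

\begin{Rem}
On the principal sheet, the link between exponential type and half-planes of
holomorphy is the classical one of Borel and P\'olya, and exponential growth
alongside the singular line is the ``lateral growth'' considered in \cite{EM}
and \cite{Men}. What \eqref{chain} adds is the passage to the other sheets:
they involve only the functions $\ee^{-\om_nv_j}v_j'$, which are holomorphic
wherever the Fatou coordinates are.
\end{Rem}

\end{document}
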